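# Time-periodic leapfrogging vortex rings near every filament orbit: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** García, Hassainia and Hmidi proved that two thin coaxial vortex rings can leapfrog for all time in the 3D Euler equations, provided that the filament orbit they follow belongs to a Cantor-like set of large measure. We give a short, self-contained proof, which applies to every orbit in their range. The boundary of a core is sought as an invariant torus on which the flow is a rotation, so the transport part of the linearized operator needs no reduction. The operator is then inverted by one explicit change of unknown and a Neumann series. Resonances are avoided by changing the impulse of the pair by $O(\varepsilon^2)$ while its period stays fixed.

## 1. Introduction

Two coaxial vortex rings of the same sign may pass through one another again and again. Helmholtz [10] described this leapfrogging in 1858. We are concerned with exact solutions of the Euler equations that leapfrog for all time.

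For an axisymmetric flow without swirl, use the coordinates $x=(\varrho,z)$, where $\varrho=r^2/2$ and $r$ is the distance to the axis. The potential vorticity solves

$$\partial_t\mathbf q+\nabla^\perp\Psi\cdot\nabla\mathbf q=0,\qquad \Psi(x)=\int G(x,x')\,\mathbf q(x')\,dx',\tag{1.1}$$

where $\nabla^\perp=\mathbb J\nabla$, $\mathbb J(v_1,v_2)=(-v_2,v_1)$, and

$$G(x,x')=\frac{\sqrt{rr'}}{2\pi}\,J\Big(\frac{(r-r')^2+(z-z')^2}{rr'}\Big),\qquad J(s)=\int_0^\pi\frac{\cos\theta\,d\theta}{\sqrt{s+2-2\cos\theta}}.$$

### 1.1 Main contribution

Throughout the paper,

$$L=|\ln\varepsilon|,\qquad \delta=L^{-1/2},\qquad \omega=\varepsilon^2L,\qquad \tau=Lt,\qquad r_0=\sqrt{2\kappa}.$$

The filaments $P_j=(p_{j,1},p_{j,2})$ solve

$$L\dot P_j=\nabla^\perp_{P_j}H,\qquad P_1(0)=(\kappa+\tfrac12\delta r_0\lambda,0),\qquad P_2(0)=(\kappa-\tfrac12\delta r_0\lambda,0),\tag{1.2}$$

with

$$H=\pi G(P_1,P_2)+\mathcal E(p_{1,1})+\mathcal E(p_{2,1}),\qquad \mathcal E(p)=\sqrt{\tfrac p8}\,\big(L-\tfrac74+\tfrac54\ln8+\tfrac34\ln p\big).$$

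For small $\varepsilon$ their relative motion is periodic (Lemma 2.1). We denote its period by $T$.

**Theorem 1.1.** *Let $0<a<b$ and $\kappa>0$. There is $\varepsilon_0>0$ such that, for every $\varepsilon\in(0,\varepsilon_0)$ and every $\lambda\in[a,b]$, equation (1.1) has a global solution*

$$\mathbf q(t)=\varepsilon^{-2}\big(\mathbf 1_{\mathcal D_1(t)}+\mathbf 1_{\mathcal D_2(t)}\big),\qquad \mathcal D_j(t)=\big(P_j+\varepsilon\mathbf D_j+\varepsilon L^{-1}\mathbf V_j\,\mathbf e_2\big)(Lt).$$

*The domains $\mathbf D_j(\tau)$ are simply connected and $T$-periodic, with boundaries*

$$\gamma_1(\tau,\theta)=\sqrt{1+2\varepsilon\mathtt f(\tau,\theta)}\,\big((2p_{1,1})^{\frac14}\cos\theta,\ (2p_{1,1})^{-\frac14}\sin\theta\big),\qquad \gamma_2(\tau,\theta)=\gamma_1(\tau+\tfrac T2,\theta).$$

*The profile $\mathtt f$ is $T$-periodic and $C^1$ in $\tau$, and analytic with zero mean in $\theta$. For every $s$, uniformly in $\tau$,*

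$$\mathtt f=\tfrac18(2p_{1,1})^{-\frac34}\cos3\theta+\mathtt g(\tau)\cos\theta+O(\varepsilon L)\quad\text{in }H^s(\mathbb T),\qquad \mathtt g=O(1).$$

*The real functions $\mathbf V_j$ are determined by $(\varepsilon,\mathtt f)$. Their derivatives are $T$-periodic and $O(\varepsilon L)$.*

**Remark 1.1.** This contains Theorem 1.1 of García, Hassainia and Hmidi [7], with $\mathcal C_\varepsilon=(a,b)$ in place of their set of asymptotically full measure. Small divisors are still present. They now restrict the impulse $\int\varrho\,\mathbf q$, which neither statement prescribes, and which we adjust by $O(\varepsilon^2)$.

### 1.2 Previous results on vortex rings

Leapfrogging on bounded time intervals was justified for the Euler equations by Dávila, del Pino, Musso and Wei [3], by Buttà, Cavallaro and Marchioro [2], and by Donati, Hientzsch, Lacave and Miot [4]. Jerrard and Smets [11] treated the Gross–Pitaevskii equation.

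Leapfrogging for all time was first obtained in the plane by Hassainia, Hmidi and Masmoudi [8]. Related periodic patches are constructed in [5, 9]. The closest work is [7], which contains the only proof for rings that we know of.

### 1.3 Sketch of the proof

**Step 1: the equation.** We embed (1.2) in a family of filament orbits with the same period, indexed by a shift $\mu$ of $\kappa$. In a frame attached to the first filament we solve $DY=u[Y]$ for the boundary $Y(\tau,\theta)$. Here $D=\frac\omega r\partial_\tau+\alpha(\tau)\partial_\theta$ and $r=\sqrt{2p_{1,1}}$. In the normal direction the linearized operator is exactly $D+\partial_\theta\mathcal K$, where $\mathcal K$ is a single layer potential.

**Step 2: approximate solution.** Two contractions, one for the shape and one for the centroid, give an error $\varepsilon^B$ with $B$ as large as we wish.

**Step 3: inversion.** One conjugation makes $D+\partial_\theta\mathcal K$ block diagonal, up to a remainder of size $\varepsilon^2$ that gains two derivatives. The blocks are scalar ODEs, together with the linearized filament system. Since $\varepsilon^2\ll\omega$, the remainder is a perturbation.

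**Step 4: iteration.** Newton's method, for functions analytic in $\theta$ and only $C^1$ in time, converges for some $\mu=O(\varepsilon^2)$.

### 1.4 Comparison with previous works

The proof in [7] reparametrizes time, triangularizes the linearized operator, and performs four conjugations, the first of which contains a KAM scheme. It also analyzes an integro-differential equation for the first mode, and it requires pseudo-differential calculus and tame estimates. Here the parametrization replaces the KAM reduction. The first mode is handled by the exact law of motion of the centroid and the monotonicity of the filament period.

From [7, 8] we take the coordinates, the elliptic frame, the half-period symmetry, reversibility, and the use of an accurate approximate solution. We also take their observation that a remainder which is smoothing in $\theta$ can be absorbed by a Neumann series.

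Splitting the linearized invariance equation along the tangent and the normal is the parametrization method of KAM theory [12]. Removing a term of order zero by conjugation is as in [1, 14]. Holomorphic dependence on a parameter in shrinking neighborhoods is classical; see [13]. Apart from textbook facts, the only result we quote is the expansion (2.1).

**Conventions.** We write $v_\star=v(\cdot+T/2)$ and $\mathsf R=\mathrm{diag}(1,-1)$. Dot products, determinants and $|y|^2=y\cdot y$ are extended bilinearly to complex vectors. Identities proved for real data extend to complex data by analyticity, and all constructions are real for real $\mu$. Constants do not depend on $\varepsilon,\lambda,\mu$, nor on the parameters $\sigma,N,M$ introduced below. We take $\varepsilon$ as small as needed.

## 2. Filament dynamics

We use the classical expansion [6, Lemma 3.1]

$$J(s)=-J_1(s)\ln s+J_2(s),\qquad J_1(0)=\tfrac12,\quad J_2(0)=\ln8-2,\tag{2.1}$$

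valid for $0<s<4$, with $J_1,J_2$ holomorphic in $|s|<4$. For $x=(\kappa+\delta r_0\zeta_1,\delta\zeta_2)$, and $x'$ defined likewise from $\zeta'$, it gives

$$G(x,x')=-\tfrac{r_0}{2\pi}\ln|\zeta-\zeta'|+c_0+c_1(\zeta_1+\zeta_1')+O(\delta),\tag{2.2}$$

where $c_0,c_1$ depend only on $\varepsilon$ and $\kappa$. This is uniform on a complex neighborhood of any compact set of real $(\kappa,\zeta,\zeta')$ with $\kappa>0$ and $\zeta\ne\zeta'$.

The sum $p_{1,1}+p_{2,1}=2\kappa$ is conserved. Put $P_1-P_2=\delta(r_0\mathtt x_1,\mathtt x_2)$. Then (1.2) becomes $\dot{\mathtt x}=\nabla^\perp\mathtt H_\varepsilon(\mathtt x)$ with $\mathtt x(0)=(\lambda,0)$, where $\mathtt H_\varepsilon=2H/r_0$ is even in each variable. By (2.2), up to a constant,

$$\mathtt H_\varepsilon=\mathtt H_0+O(\delta),\qquad \mathtt H_0(\mathtt x)=-\ln|\mathtt x|-\frac{\mathtt x_1^2}{16\kappa}.$$

In polar coordinates $\mathtt x=\sqrt I(\cos\vartheta,\sin\vartheta)$, the orbit of $\mathtt H_0$ through $(\lambda,0)$ is the closed curve

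$$\ln I+\frac{I\cos^2\vartheta}{8\kappa}=\ln\lambda^2+\frac{\lambda^2}{8\kappa},\qquad\text{on which}\quad -\dot\vartheta=\frac1I+\frac{\cos^2\vartheta}{8\kappa}.$$

At fixed $\vartheta$ we have $\partial_\lambda I>0$. Hence the period $T_0=\int_0^{2\pi}d\vartheta/|\dot\vartheta|$ satisfies

$$\partial_\lambda T_0>0.\tag{2.3}$$

**Lemma 2.1.** *The orbit $\mathtt x$ is periodic, with period $T=T_0+O(\delta)$. Let $\underline{\mathtt x}$ be the orbit of $\mathtt H_0$ with period $T$ that starts on the positive first axis. There is a holomorphic family $(P_1^\mu,P_2^\mu)$, $|\mu|<\delta$, of solutions of (1.2), with $\kappa+\mu$ and some $\lambda(\mu)$ in place of $\kappa$ and $\lambda$, such that $P_j^0=P_j$ and*

$$P_j^\mu(-\tau)=\mathsf RP_j^\mu(\tau),\qquad (P_1^\mu-P_2^\mu)_\star=P_2^\mu-P_1^\mu,\qquad (\dot P_1^\mu)_\star=\dot P_2^\mu .$$

*With $r=(2p^\mu_{1,1})^{1/2}$, we have in every $C^k$ norm*

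$$\mathtt x^\mu=\underline{\mathtt x}+O(\delta),\qquad r=r_0+O(\delta),\qquad \partial_\mu r=r_0^{-1}+O(\delta),\qquad \partial_\mu\dot P_j^\mu=O(1).$$

*Proof.* The orbit of $\mathtt H_0$ first meets $\{\mathtt x_1=0\}$ at time $T_0/4$, transversally. So the orbit of $\mathtt H_\varepsilon$ first meets it at a time $T/4$, where $T$ is holomorphic in $(\kappa,\lambda)$ and $T=T_0+O(\delta)$ on a fixed complex neighborhood.

Since $\mathtt H_\varepsilon$ is even in each variable, uniqueness gives $\mathtt x(-\tau)=\mathsf R\mathtt x(\tau)$ and $\mathtt x(T/2-\tau)=-\mathsf R\mathtt x(\tau)$. Hence $\mathtt x_\star=-\mathtt x$. The symmetries of $P_j$ follow, because $H$ is invariant under exchange of the points, vertical translation and $\mathsf R$.

By (2.3), we can solve $T(\kappa+\mu,\lambda(\mu))=T(\kappa,\lambda)$ for $\mu$ in a disc of fixed radius. On that disc $\mathtt x^\mu$ and $\dot P_j^\mu$ are holomorphic and bounded, and $r^2=2(\kappa+\mu)+\delta\sqrt{2(\kappa+\mu)}\,\mathtt x_1^\mu$. Cauchy's estimates conclude the proof. ∎

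Let $\mathsf M(\tau)=\mathbb J\nabla^2(-\ln|\cdot|)(\underline{\mathtt x}(\tau))$. For a $T$-periodic vector $\xi(\tau)$ and a number $c$, put

$$\mathcal M_0(\xi,c)=\tfrac12\mathsf M(\xi-\xi_\star)-\Big(\frac{\xi_1}{8\kappa}+\sqrt{r_0}\,c\Big)\mathbf e_2,\qquad \mathcal M(\xi,c)=\dot\xi-\mathcal M_0(\xi,c).$$

We call $\xi$ *reversible* if $\xi(-\tau)=\mathsf R\xi(\tau)$, and *antireversible* if $\xi(-\tau)=-\mathsf R\xi(\tau)$.

**Lemma 2.2.** *For each $k\ge0$, $\mathcal M$ is an isomorphism from the pairs $(\xi,c)$, with $\xi\in C^{k+1}$ reversible and $\int_0^T\xi_1=0$, onto the antireversible $C^k$ functions. Its inverse is uniformly bounded.*

*Proof.* Put $\xi^\pm=\xi\pm\xi_\star$. Since $\mathsf M_\star=\mathsf M$, the equation $\mathcal M(\xi,c)=g$ splits into

$$\dot\xi^++\Big(\frac{\xi_1^+}{8\kappa}+2\sqrt{r_0}\,c\Big)\mathbf e_2=g+g_\star,\qquad \dot\xi^--\mathbb J\nabla^2\mathtt H_0(\underline{\mathtt x})\,\xi^-=g-g_\star .$$

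The first equation is solved uniquely by two integrations. Indeed $g_1$ is odd, and $c$ removes the mean of the second component.

In the second equation, $\partial_\tau$ is an isomorphism between the relevant spaces of antiperiodic functions and the other term is compact. It therefore suffices to prove injectivity. A reversible solution of the homogeneous equation has $\xi_2^-(0)=0$, so it is a multiple of $\partial_\lambda\underline{\mathtt x}$. But $\partial_\lambda\underline{\mathtt x}(T)-\partial_\lambda\underline{\mathtt x}(0)=-\partial_\lambda T_0\,\dot{\underline{\mathtt x}}(0)\neq0$ by (2.3), so this solution is not periodic.

The bound is uniform because $T$ ranges over a compact set. ∎

## 3. Symmetry reduction and contour dynamics

### 3.1 The equation

Until Section 7.3 we work with the filaments $P_j^\mu$ and drop the superscript. Put $A=\mathrm{diag}(r^{1/2},r^{-1/2})$ and $\beta=\varepsilon r^{-3/2}$. We look for patches

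$$\mathcal D_1=P_1+\varepsilon c\tau\,\mathbf e_2+\varepsilon A\Omega,\qquad \mathcal D_2=P_2+\varepsilon c\tau\,\mathbf e_2+\varepsilon A_\star\Omega_\star,\tag{3.1}$$

where $c$ is a number and $\Omega(\tau)$ is a $T$-periodic domain of area $|\Omega|=\pi$. By Lemma 2.1, the equation for $\mathcal D_2$ is the equation for $\mathcal D_1$ shifted by $T/2$. So we only consider $\mathcal D_1$.

Set $w=\sqrt{1+2\beta y_1}$, $w'=\sqrt{1+2\beta y_1'}$ and

$$\Sigma=\frac1{ww'}\Big(\frac{4(y_1-y_1')^2}{(w+w')^2}+(y_2-y_2')^2\Big).$$

Then $r^{-1}G(P_1+\varepsilon Ay,P_1+\varepsilon Ay')=\frac1{2\pi}\sqrt{ww'}J(\beta^2\Sigma)=K^{\rm sing}+K^{\rm reg}$, where

$$K^{\rm sing}=-\frac{\sqrt{ww'}}{2\pi}J_1(\beta^2\Sigma)\ln\Sigma,\qquad K^{\rm reg}=\frac{\sqrt{ww'}}{2\pi}\big(J_2(\beta^2\Sigma)-2J_1(\beta^2\Sigma)\ln\beta\big).$$

Let also $K^{\rm int}=r^{-1}G(P_1+\varepsilon Ay,P_2+\varepsilon A_\star y')$.

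Since $\det A=1$, a fluid particle $x=P_1+\varepsilon c\tau\mathbf e_2+\varepsilon Ay$ obeys $\frac\omega r\dot y=\nabla^\perp\psi(y)$, where

$$\psi=\int_\Omega(K^{\rm sing}+K^{\rm reg})\,dy'+\int_{\Omega_\star}K^{\rm int}\,dy'-\frac\varepsilon r\nabla_{P_1}H\cdot Ay+\frac{\omega\dot r}{2r^2}y_1y_2-\frac{\omega c}{\sqrt r}y_1 .$$

Let a tilde denote removal of the affine Taylor polynomial at $y=y'=0$. Up to functions of $\tau$, the affine part of $K^{\rm int}$ cancels the term $\pi G$ of $H$. The affine part of $K^{\rm reg}$ contributes $\frac\beta4(\ln\frac8\beta-2)y_1$, and the term $\mathcal E$ of $H$ contributes $-\frac\beta4(\ln\frac8\beta-\frac14)y_1$. Therefore we may take

$$\psi=\underbrace{\int_\Omega K^{\rm sing}dy'-\tfrac7{16}\beta y_1}_{\psi^{\rm sing}}+\int_\Omega\tilde K^{\rm reg}dy'+\int_{\Omega_\star}\tilde K^{\rm int}dy'+\frac{\omega\dot r}{2r^2}y_1y_2-\frac{\omega c}{\sqrt r}y_1 .\tag{3.2}$$

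We use (3.2) as the definition of $\psi$, whatever the area of $\Omega$.

We need three expansions. First, $\sqrt{ww'}=1+\frac\beta2(y_1+y_1')+O(\beta^2)$ and

$$\Sigma=|y-y'|^2-\beta(y_1+y_1')\big(|y-y'|^2+(y_1-y_1')^2\big)+O(\beta^2).$$

Hence $K^{\rm sing}=-\frac1{2\pi}\ln|y-y'|$ at $\beta=0$, and

$$K_1:=\partial_\beta K^{\rm sing}\big|_{\beta=0}=\frac{y_1+y_1'}{4\pi}\Big(1-\ln|y-y'|+\frac{(y_1-y_1')^2}{|y-y'|^2}\Big).\tag{3.3}$$

Next, write $K\simeq K'$ if $K-K'$ is the sum of a quadratic form in $(y,y')$ with coefficients $O(\delta\omega)$ and a holomorphic function that is $O(\varepsilon\omega)$ on any fixed complex ball. Both bounds are meant in every $C^k$ norm in time. Then

$$\tilde K^{\rm reg}\simeq\frac{\omega}{2\pi r_0^3}\Big(\tfrac14y_1y_1'-\tfrac38(y_1^2+y_1'^2)+2J_1'(0)|y-y'|^2\Big),\tag{3.4}$$

$$\tilde K^{\rm int}\simeq\tilde\Lambda,\qquad \Lambda=-\tfrac1{2\pi}\ln\big|\underline{\mathtt x}+(\omega/r_0)^{1/2}(y-y')\big|.\tag{3.5}$$

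Formula (3.4) is a Taylor expansion in $(\beta y,\beta y')$. For (3.5), formula (2.2) shows that $K^{\rm int}-\Lambda$ is an affine function plus $O(\delta)$ on a complex ball of radius comparable to $\omega^{-1/2}$. Apply Cauchy's estimates and note that $\delta\omega^{3/2}=\varepsilon\omega$.

Let $Y(\tau,\theta)$ parametrize $\partial\Omega(\tau)$, close to $Y_\circ=(\cos\theta,\sin\theta)$, and put $u[Y,c]=(\nabla^\perp\psi)(Y)$. We will solve

$$E(Y,\alpha,c):=DY-u[Y,c]=0,\qquad D=\frac\omega r\partial_\tau+\alpha(\tau)\partial_\theta .\tag{3.6}$$

A real solution with $|\Omega|=\pi$ has a boundary that moves with the fluid. It therefore gives a weak solution (3.1) of (1.1).

A triple $\mathbf y=(Y,\alpha,c)$ is *reversible* if $Y(-\tau,-\theta)=\mathsf RY(\tau,\theta)$ and $\alpha$ is even. In that case $\psi(-\tau,\mathsf Ry)=\psi(\tau,y)$, so $E(-\tau,-\theta)=-\mathsf RE(\tau,\theta)$. Scalar functions are called even or odd with respect to $(\tau,\theta)\mapsto(-\tau,-\theta)$.

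### 3.2 Function spaces

For $0\le\sigma\le2$, let $X^k_{\sigma,s}$ be the space of $T$-periodic functions $v=\sum_jv_j(\tau)e^{ij\theta}$ with

$$\|v\|_{k,\sigma,s}=\sum_j(1+|j|)^se^{\sigma|j|}\|v_j\|_{C^k}<\infty .$$

For $s\ge0$ it is a Banach algebra. For functions of two angles we use the same definition, with $|j|$ the $\ell^1$ norm of the frequency.

We will use the contraction principle in the following form. Suppose $\mathcal F$ is holomorphic near $0$, $\mathcal F(0)=0$ and $d\mathcal F(0)$ is invertible. If $\mathcal R$ is holomorphic and small enough on a fixed ball, then $\mathcal F+\mathcal R=0$ has a unique small solution. This solution is $O(\|\mathcal R(0)\|)$ and depends holomorphically on parameters.

**Lemma 3.1.** *Fix $k\ge0$ and $s\ge1$, and let $Y-Y_\circ\in X^k_{\sigma,s}$, $\beta\in C^k$ and $c$ range over a small fixed ball.*

1. *The function $u^{\rm sing}[Y,\beta]=(\nabla^\perp\psi^{\rm sing})(Y)$ is holomorphic and bounded with values in $X^k_{\sigma,s-1}$. For $\beta=\varepsilon r^{-3/2}$, the difference $u-u^{\rm sing}$ is holomorphic in $(Y,c,\mu)$ and is $O(\omega)$.*

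2. *We have*
$$K^{\rm sing}(Y(\theta),Y(\eta))=-\tfrac1{2\pi}\mathcal A(\theta,\eta)\ln\big|2\sin\tfrac{\theta-\eta}2\big|+\mathcal B(\theta,\eta),$$
*where $\mathcal A$ is symmetric. The functions $\mathcal A-1$ and $\mathcal B$ are holomorphic in $(Y,\beta)$ with values in $X^k_{\sigma,s-1}$, and of size $O(\|Y-Y_\circ\|+\|\beta\|)$.*

*Proof.* Integrate over $\Omega$ in the variables $y'=\rho Y(\theta+\eta)$, $0\le\rho\le1$, with Jacobian $\rho\det(Y,Y_\theta)(\theta+\eta)$. The regular terms become convergent power series in the Banach algebra. They are $O(\omega)$ by (3.4) and (3.5).

For the singular term put $d=|1-\rho e^{i\eta}|$ and $\mathsf z=(Y(\theta)-\rho Y(\theta+\eta))/d$. Since $|1-\rho e^{ij\eta}|\le(1+|j|)d$, the map $Y\mapsto\mathsf z$ is bounded from $X^k_{\sigma,s}$ to $X^k_{\sigma,s-1}$, uniformly in $(\rho,\eta)$. Also $\mathsf z\cdot\mathsf z=1$ when $Y=Y_\circ$. So $\Sigma/d^2$ is close to $1$ in the algebra, and $\nabla_y\Sigma=O(d)$. Thus $\nabla_yK^{\rm sing}$ is holomorphic and $O(1/d)$, which is integrable.

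For the second part, take $\mathcal A=2\sqrt{ww'}J_1(\beta^2\Sigma)$ and $\mathcal B=-\frac{\mathcal A}{4\pi}\ln\big(\Sigma/4\sin^2\frac{\theta-\eta}2\big)$. The quotient $(e^{ij\theta}-e^{ij\eta})/(e^{i\theta}-e^{i\eta})$ is a sum of $|j|$ monomials whose frequencies have norm at most $|j|+1$. Hence the argument of the logarithm is $1+O(\|Y-Y_\circ\|+\|\beta\|)$ in the two-angle algebra. ∎

## 4. Linearization

Define the normal component of the error and the mean velocity by

$$F=\det(E,Y_\theta),\qquad \mathcal U=\frac1\pi\int_\Omega\nabla^\perp\psi\,dy=\frac1\pi\int_{\mathbb T}Y\det(u,Y_\theta)\,d\theta .$$

Let $\mathcal U^{\rm sing}$ be the part of $\mathcal U$ due to $\psi^{\rm sing}$. For reversible data $F$ is odd. Put $\mathcal L=D+\partial_\theta\mathcal K$, where

$$\mathcal Kn(\theta)=\int_{\mathbb T}(K^{\rm sing}+\tilde K^{\rm reg})(Y(\theta),Y(\eta))\,n(\eta)\,d\eta+\int_{\mathbb T}\tilde K^{\rm int}(Y(\theta),Y_\star(\eta))\,n_\star(\eta)\,d\eta .$$

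**Lemma 4.1.** *For a variation $h$ of $Y$, with $n=\det(h,Y_\theta)$, and for a scalar function $\chi$,*

$$dF[h]=\mathcal Ln+\partial_\theta\det(E,h),\qquad dE[\chi Y_\theta]=(D\chi)Y_\theta+\chi E_\theta .\tag{4.1}$$

*Moreover $\partial_cF=-\omega r^{-1/2}\,\mathbf e_1\cdot Y_\theta$, and*

$$\int_{\mathbb T}F\,d\theta=\frac\omega r\frac{d|\Omega|}{d\tau},\qquad \int_{\mathbb T}FY\,d\theta=\frac\omega r\frac d{d\tau}\int_\Omega y\,dy-\pi\,\mathcal U .\tag{4.2}$$

*Proof.* We have $F=\frac\omega r\det(Y_\tau,Y_\theta)+\partial_\theta[\psi(Y)]$. The variation of $\det(Y_\tau,Y_\theta)$ is $\partial_\tau n+\partial_\theta\det(Y_\tau,h)$. The function $\psi$ is $C^1$ in $y$, and moving the domains adds the continuous single layer potential $\mathcal Kn$. So the variation of $\psi(Y)$ is $-\det(u,h)+\mathcal Kn$. Since $\frac\omega rY_\tau-u=E-\alpha Y_\theta$, the first formula of (4.1) follows.

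Reparametrizing the curve does not change $\psi$. Hence $du[\chi Y_\theta]=\chi\,\partial_\theta u$, which gives the second formula. The expression for $\partial_cF$ is read from (3.2), and (4.2) is the transport formula for the area and the first moment. ∎

We call *planar problem* the equation $\alpha Y_\theta-u^{\rm sing}[Y,0]=0$. It is invariant under translations and is solved by the Rankine vortex $(Y_\circ,-\frac12)$. Lemma 4.1 applies to it with the same proof. The kernel $-\frac1{2\pi}\ln|2\sin\frac{\theta-\eta}2|$ acts on $e^{ij\theta}$ as multiplication by $\frac1{2|j|}$, and by $0$ if $j=0$. So at the Rankine vortex $\mathcal L$ becomes

$$\mathcal L_0=\tfrac12(\mathcal H-\partial_\theta),\qquad \mathcal He^{ij\theta}=i\,\mathrm{sgn}(j)\,e^{ij\theta}.$$

The operator $\mathcal L_0$ vanishes on the modes $|j|\le1$. On the other modes it has an inverse that gains one derivative.

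**Lemma 4.2.** *Let $Y=\xi(\tau)+Y_\circ+h$, with $\xi\in C^k$, $h\in X^k_{\sigma,s}$ and $c$ in a small fixed ball. The following estimates hold in $C^k$.*

1. *$\mathcal U^{\rm sing}=O(\|\beta\|\,\|h\|+\|\beta\|^2)$, and $\mathcal U^{\rm sing}$ is Lipschitz in $Y$ with constant $O(\|\beta\|)$.*
2. *If $|\Omega|=\pi$ and $h=O(\varepsilon)$, then $\frac r\omega\mathcal U=\mathcal M_0(\xi,c)+O(\delta)$.*
3. *If in addition $\xi=0$, $c=0$ and $\int_\Omega y\,dy=0$, then $\mathcal U=\mathcal U^{\rm sing}+O(\varepsilon\omega)$.*

*Proof.* (1) By the symmetry of the kernel,

$$\iint_{\Omega^2}\nabla_yK^{\rm sing}=\frac12\iint_{\Omega^2}(\nabla_y+\nabla_{y'})K^{\rm sing}.$$

This vanishes at $\beta=0$ for every $\Omega$. Over pairs of points of a unit disc, the means of $-\ln|y-y'|$ and $(y_1-y_1')^2/|y-y'|^2$ are $\frac14$ and $\frac12$. So for $h=0$, formula (3.3) gives

$$\partial_\beta\mathcal U^{\rm sing}\big|_{\beta=0}=\Big(\tfrac14\big(1+\tfrac14+\tfrac12\big)-\tfrac7{16}\Big)\mathbf e_2=0 .$$

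Both claims follow from holomorphy.

(2) By (1), $\mathcal U^{\rm sing}=O(\varepsilon^2)=O(\delta^2\omega)$. The gradient of a quadratic form is linear, so its mean is its value at the centroids, which are $\xi+O(\varepsilon)$ and $\xi_\star+O(\varepsilon)$. Thus, up to $O(\delta\omega)$, the contributions of (3.4) and (3.5) to $\mathcal U$ are

$$-\frac{\omega\,\xi_1}{4r_0^3}\,\mathbf e_2\qquad\text{and}\qquad \frac\omega{2r_0}\mathsf M(\xi-\xi_\star).$$

The last two terms of (3.2) contribute $-\omega cr_0^{-1/2}\mathbf e_2+O(\delta\omega)$.

(3) Now all quadratic terms contribute zero. Up to $O(\varepsilon\omega)$, only the part of $\Lambda$ of degree at least three is left. It is $O(\omega^{3/2})$, so we may replace $\Omega$ and $\Omega_\star$ by the unit disc. Its gradient is harmonic in $y$ and in $y'$ and vanishes at the origin. Hence its mean over the two discs is zero. ∎

## 5. Approximate solution

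**Proposition 5.1.** *For every integer $B\ge3$ there is a reversible triple $\mathbf y_0=(Y,\alpha,c)$, holomorphic in $|\mu|<\delta$, with $|\Omega|=\pi$ and $\|E(\mathbf y_0)\|_{0,2,9}\le\varepsilon^B$. It satisfies*

$$Y=Y_\circ+\beta h_1(\theta)+\xi(\tau)+O(\omega)\quad\text{in }X^2_{2,10},\qquad \|\xi\|_{C^2}+\|\alpha+\tfrac12\|_{C^2}+|c|=O(\varepsilon),$$

*where $h_1$ is a fixed analytic function with $h_1\cdot Y_\circ=\frac18\cos3\theta$.*

*Proof.* Let $k=2B+1$. Take an even real Schwartz function $\phi$ with $\hat\phi=1$ near $0$, and put $\partial^\sharp v=\varepsilon^{-1/2}\phi(\varepsilon^{-1/2}\,\cdot)*\dot v$. Then

$$\|\partial^\sharp v\|_{C^k}\le C\varepsilon^{-1/2}\|v\|_{C^k},\qquad \|\partial^\sharp v-\dot v\|_{C^0}\le C\varepsilon^B\|v\|_{C^k}.$$

**Step 1: the shape.** Fix $(\xi,c)$ in a small fixed ball of $C^{k+1}\times\mathbb C$. For $Y=\xi+Y_\circ+h$, put

$$E^\sharp=\frac\omega r(\dot\xi+\partial^\sharp h)+\alpha Y_\theta-u[Y,c].$$

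Let $\Pi_{\ge2}$ be the projection on the modes $|j|\ge2$. We solve the following system for $(h,\alpha)\in X^k_{2,10}\times C^k$:

$$\Pi_{\ge2}\det(E^\sharp,Y_\theta)=0,\qquad |\Omega|=\pi,\qquad \int_\Omega(y-\xi)\,dy=0,$$
$$E^\sharp\cdot Y_\circ'=0,\qquad \int_{\mathbb T}h\cdot Y_\circ'\,d\theta=0.\tag{5.1}$$

The first and fourth equations take values in $X^k_{2,9}$. By Lemma 3.1, (5.1) is an $O(\varepsilon)$ perturbation of the same system for the planar problem.

Linearize the planar system at $(0,-\frac12)$ in the direction $(nY_\circ+\chi Y_\circ',\alpha')$. By (4.1), the five components of the differential are

$$\mathcal L_0n,\qquad \int n,\qquad \int nY_\circ,\qquad \alpha'-\tfrac12\chi_\theta+\mathcal Nn,\qquad \int\chi,$$

where $\mathcal N:X^k_{2,10}\to X^k_{2,9}$ is bounded. The first three determine $n$, and the last two then determine $\chi$ and $\alpha'$. So the differential is invertible, and (5.1) has a unique small solution $(h,\alpha+\frac12)=O(\varepsilon)$. It is holomorphic in $(\xi,c,\mu)$. By uniqueness it is reversible when $\xi$ is.

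**Step 2: a cancellation.** Consider (5.1) with $\xi=0$, with $E^\sharp$ replaced by $\alpha Y_\theta-u^{\rm sing}[Y,\beta]$, and with $\beta$ a small number. Call its solution $Y^\beta=Y_\circ+\beta h_1+O(\beta^2)$. Since $h=O(\varepsilon)$ gives $\omega\partial^\sharp h=O(\omega)$, the solution of Step 1 satisfies

$$Y=\xi+Y^{\beta(\tau)}+O(\omega+\varepsilon\|\xi\|).\tag{5.2}$$

The function $\psi^{\rm sing}$ is invariant under $(\beta,y,\Omega)\mapsto(-\beta,-y,-\Omega)$. By uniqueness, $Y^{-\beta}(\theta+\pi)=-Y^\beta(\theta)$, so $\mathcal U^{\rm sing}(Y^\beta,\beta)$ is odd in $\beta$. It is $O(\beta^2)$ by Lemma 4.2(1), and hence $O(\beta^3)$. Together with (5.2) and parts (1) and (3) of Lemma 4.2, this gives

$$\mathcal U=O(\varepsilon\omega)\qquad\text{when }(\xi,c)=0.\tag{5.3}$$

To find $n_1=h_1\cdot Y_\circ$, note that it has no modes $|j|\le1$, and that

$$\mathcal L_0n_1=-\partial_\theta\Pi_{\ge2}\int_{|y'|<1}K_1(Y_\circ,y')\,dy'.$$

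Under simultaneous rotation of $y$ and $y'$, the kernel $K_1$ has only first and third harmonics. In complex notation the third is $\frac1{16\pi}\mathrm{Re}\frac{y^2-y'^2}{\bar y-\bar y'}$. A geometric series gives $\int_{|y'|<1}\frac{1-y'^2}{1-\bar y'}dy'=\frac{2\pi}3$. So the right side above is $-\frac1{24}\partial_\theta\cos3\theta$. As $\mathcal L_0=-\frac13\partial_\theta$ on this mode, $n_1=\frac18\cos3\theta$.

**Step 3: the centroid.** We now solve $\dot\xi=\frac r\omega\mathcal U$ in the spaces of Lemma 2.2. By Lemma 4.2(2), this equation reads $\mathcal M(\xi,c)+\mathcal R(\xi,c)=0$, where $\mathcal R$ is holomorphic and $O(\delta)$ on a fixed ball. By (5.3), $\mathcal R(0)=O(\varepsilon)$. So there is a solution $(\xi,c)=O(\varepsilon)$, and (5.2) gives the expansion of $Y$.

**Step 4: the error.** We have $E-E^\sharp=O(\omega\varepsilon^B)$ in $X^0_{2,9}$. Hence $E\cdot Y_\circ'$ and $\Pi_{\ge2}F$ are $O(\omega\varepsilon^B)$. By (4.2) and Step 3, $\int F=0$ and $\int FY=0$. Since $Y=Y_\circ+O(\varepsilon)$, the modes $\pm1$ of $F$ are also $O(\omega\varepsilon^B)$. Finally, $F$ and $E\cdot Y_\circ'$ control $E$. ∎

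## 6. Invertibility of the linearized operator

Put $\|\mathbf y\|_\sigma=\|Y\|_{1,\sigma,10}+\|\alpha\|_{C^0}+|c|$. For $\frac12\le\sigma\le1$, call $\mathbf y$ *admissible* if it is reversible, $|\Omega|=\pi$ and $\|\mathbf y-\mathbf y_0\|_\sigma\le\varepsilon^3$. In that case $E(\mathbf y)=O(\varepsilon^3)$, and $F$ has zero mean in $\theta$.

Define two families of angular speeds,

$$\alpha_j^0=\alpha\quad(j\ge1),\qquad \alpha_j^1=\alpha+\frac1{2\pi}\iint_{\mathbb T^2}K^{\rm sing}(Y(\theta),Y(\eta))\cos j(\theta-\eta)\,d\theta\,d\eta\quad(j\ge2),$$

and the phases $\Theta_j^\iota=\frac j\omega\int_0^Tr\alpha_j^\iota\,d\tau$ for $\iota\in\{0,1\}$. By Lemma 3.1, $\alpha_j^\iota$ is holomorphic and Lipschitz in $\mathbf y$, uniformly in $j$, and

$$\alpha_j^\iota=-\tfrac12\big(1-\tfrac\iota j\big)+O(\varepsilon).\tag{6.1}$$

Let $M\ge1$ be a constant and put $\nu=M/L$, so that $\nu\omega=M\varepsilon^2$. We say that $\mathbf y$ is *non-resonant up to $N$* if

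$$|e^{i\Theta_j^\iota}-1|\ge\nu j^{-2},\qquad \frac j\omega\int_0^T|\mathrm{Im}(r\alpha_j^\iota)|\,d\tau\le1\qquad(\iota<j\le N).$$

The equation $\frac\omega r\dot v+ij\alpha_j^\iota v=g$ then has the unique periodic solution

$$v(\tau)=\frac1{e^{i\Theta_j^\iota}-1}\int_\tau^{\tau+T}\exp\Big(\frac{ij}\omega\int_\tau^{\tau'}r\alpha_j^\iota\Big)\frac{(rg)(\tau')}\omega\,d\tau',\qquad \|v\|_{C^0}\le\frac{Cj^2}{M\varepsilon^2}\|g\|_{C^0}.\tag{6.2}$$

The same holds with $-i$ in place of $i$.

From now on $N\ge1/\varepsilon$, and $N^{O(1)}$ denotes a power of $N$ with an absolute exponent. Lowering $\sigma$ by $N^{-1/2}$ buys any fixed number of $\theta$-derivatives at the cost $N^{O(1)}$. It also gives the projection $\Pi_{>N}$ on the modes $|j|>N$ a factor $e^{-\sqrt N}$.

**Proposition 6.1.** *Let $M$ be large enough, and let $\mathbf y$ be admissible and non-resonant up to $N$. Put $\sigma'=\sigma-N^{-1/2}$. For every odd $g\in X^0_{\sigma,9}$ with zero mean in $\theta$, there are an even $n$ with zero mean in $\theta$ and a number $c'$ such that*

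$$\|n\|_{1,\sigma',10}+|c'|\le N^{O(1)}\|g\|_{0,\sigma,9},\qquad \|\mathcal Ln+c'\partial_cF-g\|_{0,\sigma',9}\le N^{O(1)}e^{-\sqrt N}\|g\|_{0,\sigma,9}.$$

*They depend holomorphically on $\mu$ if the data do.*

*Proof.* Let $X_s$ be the subspace of $X^0_{\sigma,s}$ of functions with zero mean in $\theta$. Write $\|\cdot\|_{0\to2}$ for the operator norm from $X_0$ to $X_2$. It dominates the operator norms on $X_0$ and on $X_2$. For a matrix $R=(R_{jl}(\tau))_{j,l\ne0}$, it is in turn dominated by

$$|R|=\sup_l e^{-\sigma|l|}\sum_j(1+|j|)^2e^{\sigma|j|}\|R_{jl}\|_{C^1}.$$

Let $\Pi_\pm$ project on $\pm j>0$ and $\Pi_1$ on $|j|=1$. For two functions $f_+,f_-$, put $\mathrm{Op}(f_\pm)=\Pi_+f_+\Pi_++\Pi_-f_-\Pi_-$.

**Step 1: structure of the operator.** Let $\mathtt a(\theta)=\frac12\mathcal A(\theta,\theta)=\frac12+O(\varepsilon)$. We claim that

$$\hat{\mathcal L}:=|\partial_\theta|^{-1/2}\mathcal L|\partial_\theta|^{1/2}=D+\mathrm{Op}(\pm i\mathtt a)+R+Q+Z_0,\tag{6.3}$$

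where

$$|R|=O(\varepsilon),\qquad Q=\Pi_1Q\Pi_1=O(\omega),\qquad \Pi_1Z_0\Pi_1=0,\qquad \|Z_0\|_{0\to2}=O(\omega^{3/2}).$$

By (3.4) and (3.5), the two regular kernels are quadratic forms of size $\omega$ in $(Y_\circ(\theta),Y_\circ(\eta))$, up to $O(\omega^{3/2})$. Terms depending on one angle only are killed by $\partial_\theta$ or by the zero mean. The bilinear terms act only on the modes $\pm1$. This gives $Q+Z_0$.

By Lemma 3.1, the kernel $\mathcal B$ contributes a matrix with $|\cdot|=O(\varepsilon)$.

It remains to treat $\mathcal A=\sum\mathcal A_{mm'}e^{im\theta+im'\eta}$. Since $\mathcal A_{mm'}=\mathcal A_{m'm}$, the pair $(m,m')$ contributes $\frac i2\mathcal A_{mm'}\Gamma$ to the entry $(j,l)$ with $j=l+m+m'$, where

$$\Gamma=\mathrm{sgn}(j)\,\frac{|jl|^{1/2}}2\Big(\frac1{|l+m|}+\frac1{|l+m'|}\Big)$$

and a term $1/0$ is read as $0$. With $\bar m=1+|m|+|m'|$, we have

$$\Gamma=\mathrm{sgn}(l)\,\mathbf 1_{jl>0}+O(\bar m^3/l^2).$$

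For $|l|\ge2\bar m$ this holds because the terms of order $1/l$ cancel in the Taylor expansion. For $|l|<2\bar m$ it holds because $\Gamma=O(\bar m)$. The main terms add up to $\mathrm{Op}(\pm i\mathtt a)$. The error vanishes for $m=m'=0$, so it defines a matrix with $|\cdot|\le C\|\mathcal A-1\|_{1,\sigma,5}=O(\varepsilon)$. This proves (6.3).

**Step 2: the block diagonal part.** The blocks are $\{-1,1\}$ and the singletons $\{j\}$ with $|j|\ge2$. Split $R=R^{\rm d}+R^{\rm o}$ into its parts on and off the blocks. Let $\bar{\mathtt a}$ be the mean of $\mathtt a$ in $\theta$, and put

$$\mathbb L=D+\bar{\mathtt a}\,\mathcal H+R^{\rm d}+Q .$$

On $e^{\pm ij\theta}$ with $j\ge2$, the operator $\mathbb L$ is $\frac\omega r\partial_\tau\pm ij\alpha_j^1$. On the modes $\pm1$ it is $\Pi_1\mathcal L\Pi_1$, which we now identify.

Differentiate the second identity of (4.2) with respect to a translation $\xi(\tau)$ of $Y$ and a variation $c'$ of $c$. Using $\int F=0$, Lemma 4.2(2) and Cauchy's estimate, we get

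$$\int_{\mathbb T}Y\,dF[\xi,c']\,d\theta=\frac{\pi\omega}r\big(\mathcal M(\xi,c')+O(\delta)\big).$$

Errors in this step are measured in $C^0$ and are relative to $\|\xi\|_{C^1}+|c'|$. By (4.1),

$$dF[\xi,c']=\mathcal Ln+c'\omega r^{-1/2}\sin\theta+O(\varepsilon\omega),\qquad n=\det(\xi,Y_\theta)=\xi\cdot Y_\circ+O(\varepsilon)\ \text{ in }X^1_{\sigma,2}.$$

By (6.3), $\mathcal L-\mathcal L_0$ is $O(\varepsilon)$ from $X^1_{\sigma,2}$ to $X^0_{\sigma,0}$. Also $\mathcal L_0\Pi_1=\Pi_1\mathcal L_0=0$. So replacing $Y$ by $Y_\circ$ and $n$ by $\xi\cdot Y_\circ$ in the integral costs only $O(\varepsilon^2)=O(\delta^2\omega)$. Therefore

$$\mathbb L(\xi\cdot Y_\circ)+c'\omega r^{-1/2}\sin\theta=\frac\omega r\big(\mathcal M(\xi,c')+O(\delta)\big)\cdot Y_\circ .$$

By Lemma 2.2, this block has a right inverse of norm $O(1/\omega)$. Combining this with (6.2), for each odd $g_1\in X_2$ we obtain an even $v$ and a number $c'$, linear in $g_1$, with

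$$\mathbb Lv+c'\omega r^{-1/2}\sin\theta=\Pi_{\le N}g_1,\qquad \|v\|_{X_0}+|c'|\le\frac C{M\varepsilon^2}\|g_1\|_{X_2}.\tag{6.4}$$

Here $v$ is a trigonometric polynomial with $C^1$ coefficients.

**Step 3: the conjugating operator.** Put $\tilde{\mathtt a}=\Pi_{\le N}(\mathtt a-\bar{\mathtt a})$. By (6.2), the equation $D\mathtt b=-\tilde{\mathtt a}$ has a unique solution with zero mean and modes $|j|\le N$. This solution is odd. We claim that

$$\|\mathtt b\|_{X_2}=O(\varepsilon).\tag{6.5}$$

At $\mathbf y_0$, which is $C^2$ in time, write $D=-\frac12\partial_\theta+D'$. The operator $D'$ is $O(\varepsilon)$, with the loss of one derivative in each variable. Still at $\mathbf y_0$, define $\mathtt b_1=2\partial_\theta^{-1}(\tilde{\mathtt a}+2D'\partial_\theta^{-1}\tilde{\mathtt a})$, which is $O(\varepsilon)$. Then

$$D\mathtt b_1+\tilde{\mathtt a}=4(D'\partial_\theta^{-1})^2\tilde{\mathtt a}=O(\varepsilon^3)\quad\text{in }X_4 .$$

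With the same $\mathtt b_1$, this bound persists when $D$ and $\tilde{\mathtt a}$ are evaluated at $\mathbf y$, because $\|\mathbf y-\mathbf y_0\|_\sigma\le\varepsilon^3$. Now (6.2) gives $\mathtt b-\mathtt b_1=O(\varepsilon)$ in $X_2$, which proves (6.5).

The eigenvalues of $\mathcal L_0$ are $id_j$, with $d_j=\frac12(\mathrm{sgn}\,j-j)$. If $j$ and $l$ lie in different blocks, then $|d_j-d_l|\ge|j-l|/6$. For such pairs put $S_{jl}=iR_{jl}/(d_j-d_l)$, and otherwise put $S_{jl}=0$. Then

$$[\mathcal L_0,S]=-R^{\rm o},\qquad |S|+\big|[\partial_\theta,S]\big|=O(\varepsilon).$$

Finally, set

$$W=\Phi+S,\qquad \Phi=\mathrm{Op}(e^{\pm i\mathtt b}).$$

The operators $\Phi-1$ and $W-1$ are $O(\varepsilon)$ on $X_0$ and on $X_2$. The operator $W$ preserves parity, because $\mathtt b$ is odd and both $\mathcal L_0$ and $R^{\rm o}$ reverse parity.

**Step 4: the remainder.** Let $\mathcal L'=\mathbb L+\mathrm{Op}(\pm i\tilde{\mathtt a})+R^{\rm o}+Z_0$, so that $\hat{\mathcal L}=\mathcal L'+\mathrm{Op}(\pm i\Pi_{>N}\mathtt a)$. We have $[D+\bar{\mathtt a}\mathcal H,\Phi]=-\mathrm{Op}(\pm i\tilde{\mathtt a}e^{\pm i\mathtt b})$ and $[\mathcal L_0,S]=-R^{\rm o}$. Hence

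$$\begin{aligned}
Z:=\mathcal L'W-W\mathbb L={}&\big(\mathrm{Op}(\pm i\tilde{\mathtt a})\Phi-\mathrm{Op}(\pm i\tilde{\mathtt a}e^{\pm i\mathtt b})\big)+[R^{\rm d}+Q,\Phi-1]+R^{\rm o}(\Phi-1)\\
&+[\mathbb L-\mathcal L_0,S]+\big(\mathrm{Op}(\pm i\tilde{\mathtt a})+R^{\rm o}\big)S+Z_0W .
\end{aligned}$$

We check that each term is $O(\varepsilon^2)$ in the norm $\|\cdot\|_{0\to2}$.

- The first term is the sum over the two signs of $\mp i\,\Pi_\pm\tilde{\mathtt a}(1-\Pi_\pm)(e^{\pm i\mathtt b}-1)\Pi_\pm$. An entry $(j,l)$ of $(1-\Pi_\pm)f\Pi_\pm$ has $|j|\le|j-l|$, so this operator maps $X_0$ to $X^0_{\sigma,2}$ with norm at most $\|f\|_{0,\sigma,2}$. Now use $\tilde{\mathtt a}=O(\varepsilon)$ and (6.5).
- The fourth term equals $\frac\omega r\dot S+(\alpha+\frac12)[\partial_\theta,S]+[(\bar{\mathtt a}-\frac12)\mathcal H+R^{\rm d}+Q,S]$, and $\alpha+\frac12$ and $\bar{\mathtt a}-\frac12$ are $O(\varepsilon)$.
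- The second, third and fifth terms are products of two $O(\varepsilon)$ factors, one of which gains two derivatives.
- The last term is $O(\omega^{3/2})$.

Thus

$$\|Z\|_{0\to2}\le C\varepsilon^2.\tag{6.6}$$

**Step 5: Neumann series.** We have $|\partial_\theta|^{-1/2}\partial_cF=W(\omega r^{-1/2}\sin\theta)+O(\varepsilon\omega)$ in $X_2$. So, by (6.6), the pair $(v,c')$ of (6.4) satisfies

$$\mathcal L'Wv+c'|\partial_\theta|^{-1/2}\partial_cF=(W+Z')g_1-W\Pi_{>N}g_1,$$

where $Z'$ acts on the odd functions of $X_2$ with norm at most $C/M$. Fix $M$ so that $C/M\le\frac14$. Then $W+Z'$ is invertible, and we take

$$g_1=(W+Z')^{-1}|\partial_\theta|^{-1/2}g,\qquad n=|\partial_\theta|^{1/2}Wv .$$

With this choice,

$$\mathcal Ln+c'\partial_cF-g=|\partial_\theta|^{1/2}\big(\mathrm{Op}(\pm i\Pi_{>N}\mathtt a)Wv-W\Pi_{>N}g_1\big).$$

The bounds on $W$ also hold for smaller $\sigma$. So lowering $\sigma$ to $\sigma'$ gives the estimate of the error and the $C^0$ estimate of $n$. The estimate of $\partial_\tau n$ is then read from the equation, at the cost $1/\omega\le N^2$. Every operation used is holomorphic in the data. ∎

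## 7. Main result: construction of the solutions

### 7.1 The Newton step

**Proposition 7.1.** *There is an absolute constant $q$ with the following property. Let $\mathbf y$ be admissible and non-resonant up to $N$, and assume $\mathtt e:=\|E(\mathbf y)\|_{0,\sigma,9}\le N^{-q-1}$. Put $\sigma^+=\sigma-2N^{-1/2}$. Then there is a reversible $\mathbf y^+$, with area $\pi$ and holomorphic in $\mu$ if $\mathbf y$ is, such that*

$$\|\mathbf y^+-\mathbf y\|_{\sigma^+}\le N^q\mathtt e,\qquad \|E(\mathbf y^+)\|_{0,\sigma^+,9}\le N^q\mathtt e^2+e^{-N^{1/4}}.$$

*Proof.* Apply Proposition 6.1 with $g=-F$, and put $\mathtt r=\mathcal Ln+c'\partial_cF+F$. Let $\mathbf v=-\mathbb JY_\theta/|Y_\theta|^2$, so that $\det(\mathbf v,Y_\theta)=1$. Put $h'=n\mathbf v$ and $E_1=E+dE[h',0,c']$. By (4.1),

$$\det(E_1,Y_\theta)=F+dF[h',c']-\det(E,h'_\theta)=\mathtt r+\det(E_\theta,h').$$

The tangential component $\mathtt t=E_1\cdot Y_\theta/|Y_\theta|^2$ is even and of size $N^{O(1)}\mathtt e$. Let $-\alpha'$ be its mean in $\theta$. Using (6.2), solve $D\chi=-\Pi_{\le N}(\mathtt t+\alpha')$ for an odd $\chi$.

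The correction $\mathbf h=(h'+\chi Y_\theta,\alpha',c')$ is reversible, and $\|\mathbf h\|_{\sigma^+}\le N^{O(1)}\mathtt e$. By (4.1) again,

$$E+dE[\mathbf h]=\big(\mathtt r+\det(E_\theta,h')\big)\mathbf v+\chi E_\theta+(\Pi_{>N}\mathtt t)\,Y_\theta .$$

This is at most $N^{O(1)}(\mathtt e^2+e^{-\sqrt N}\mathtt e)$ in $X^0_{\sigma^+,9}$. By Lemma 3.1, $E$ is holomorphic and bounded on a fixed ball, so its Taylor remainder is $O(\|\mathbf h\|_{\sigma^+}^2)$.

Since $\int n\,d\theta=0$, the corrected curve encloses the area $\pi+O(\|\mathbf h\|_{\sigma^+}^2)$, in the $C^1$ norm. A dilation by a factor $1+O(\|\mathbf h\|_{\sigma^+}^2)$, even in $\tau$, restores the area $\pi$ and defines $\mathbf y^+$. ∎

### 7.2 Iteration and choice of the impulse

Take an integer $B\ge2q+40$. Fix $\mathbf y_0$ as in Proposition 5.1, and then $M$ as in Proposition 6.1. Put

$$N_m=\varepsilon^{-(3/2)^m},\qquad \rho_m=N_m^{-18},\qquad \sigma_0=1,\qquad \sigma_{m+1}=\sigma_m-2N_m^{-1/2}.$$

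For small $\varepsilon$, all the $\sigma_m$ exceed $\frac34$. Let $\mathcal I=[-M'\varepsilon^2,M'\varepsilon^2]$, with a constant $M'$ chosen below. Set $\mathcal G_{-1}=\mathcal I$, $\rho_{-1}=\delta/2$ and $N_{-1}=0$. We construct decreasing compact sets $\mathcal G_m\subset\mathcal I$, and denote by $\mathcal O_m$ the complex $\rho_m$-neighborhood of $\mathcal G_m$.

**The induction.** Suppose that $\mathbf y_m$ is holomorphic and admissible on $\mathcal O_{m-1}$, and that

$$\|E(\mathbf y_m)\|_{0,\sigma_m,9}\le N_m^{-B},\qquad \|\mathbf y_{l+1}-\mathbf y_l\|_{\sigma_{l+1}}\le N_l^{-40}\ \text{ on }\mathcal O_l\quad(0\le l<m).\tag{7.1}$$

This holds for $m=0$. Write $\Theta^\iota_{j,m}(\mu)$ for the phases of $\mathbf y_m(\mu)$, and define

$$\mathcal G_m=\Big\{\mu\in\mathcal G_{m-1}:\ |e^{i\Theta^\iota_{j,m}(\mu)}-1|\ge2\nu j^{-2}\ \text{ whenever } N_{m-1}<j\le N_m,\ \iota<j\Big\}.$$

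We check that $\mathbf y_m$ is non-resonant up to $N_m$ on $\mathcal O_m$. Let $\mu\in\mathcal O_m$, and choose $\mu_*\in\mathcal G_m$ with $|\mu-\mu_*|<\rho_m$. The functions $r\alpha_j^\iota$ are holomorphic and bounded on $\mathcal O_{m-1}$, and real at $\mu_*$. Between $\mu_*$ and $\mu$ they therefore vary by $O(\rho_m/\rho_{m-1})=O(N_m^{-6})$. This gives the condition on imaginary parts. If $N_{l-1}<j\le N_l$ with $l\le m$, then (7.1) also gives

$$|\Theta^\iota_{j,m}(\mu)-\Theta^\iota_{j,l}(\mu_*)|\le\frac{Cj}\omega\big(N_m^{-6}+N_l^{-40}\big)\le C\varepsilon\nu j^{-2}.$$

Since $\mu_*\in\mathcal G_l$, the other condition follows.

Proposition 7.1 now defines $\mathbf y_{m+1}$ on $\mathcal O_m$. It satisfies (7.1), because

$$N_m^{q-B}\le N_m^{-40},\qquad N_m^{q-2B}+e^{-N_m^{1/4}}\le N_m^{-3B/2}=N_{m+1}^{-B}.$$

It is admissible because $\sum_lN_l^{-40}\le\varepsilon^3$.

**The sets $\mathcal G_m$ have a common point.** By (6.1) and (7.1),

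$$\frac\omega j\,\Theta^\iota_{j,m}=-\frac12\Big(1-\frac\iota j\Big)\int_0^Tr\,d\tau+\varphi+\sum_{0\le l<m}\varphi_l .$$

Here $\varphi$ is holomorphic and $O(\varepsilon)$ on $|\mu|<\delta$, and $\varphi_l$ is holomorphic and $O(N_l^{-40})$ on $\mathcal O_l$. Their Lipschitz constants on $\mathcal G_{m-1}$ are $O(\varepsilon/\delta)$ and $O(N_l^{-40}/\rho_l)$. Indeed, use Cauchy's estimate for nearby points and the supremum bound for distant ones.

By Lemma 2.1, $\partial_\mu\int_0^Tr=T/r_0+O(\delta)$, and $1-\iota/j\ge\frac12$. Hence, on $\mathcal G_{m-1}$,

$$C^{-1}j\,|\mu-\mu'|\le\omega\,|\Theta^\iota_{j,m}(\mu)-\Theta^\iota_{j,m}(\mu')|\le Cj\,|\mu-\mu'|.$$

So $\Theta^\iota_{j,m}$ comes close to at most $C(1+j|\mathcal I|/\omega)$ multiples of $2\pi$. Each of them excludes a set of diameter at most $C\nu\omega j^{-3}$. Each $j$ occurs at exactly one step, so the total excluded measure is at most

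$$C\sum_{j\ge1}\nu\omega j^{-3}\Big(1+\frac{j|\mathcal I|}\omega\Big)\le CM\varepsilon^2+\frac{CM}L|\mathcal I| .$$

This is less than $|\mathcal I|=2M'\varepsilon^2$ if $M'$ is large and $\varepsilon$ is small. We may therefore pick $\mu\in\bigcap_m\mathcal G_m$. For this real $\mu$, the sequence $\mathbf y_m$ converges in the norm $\|\cdot\|_{1/2}$ to a real admissible solution of (3.6).

### 7.3 Proof of Theorem 1.1

The solution just found gives a global solution (3.1) of (1.1), built on the filaments $P_j^\mu$ with $\mu=O(\varepsilon^2)$. It remains to write it relative to $P_j=P_j^0$. With $\xi$ as in Proposition 5.1, define

$$\varepsilon L^{-1}\mathbf V_1=p^\mu_{1,2}-p_{1,2}+\varepsilon c\tau+\varepsilon r^{-1/2}\xi_2,\qquad \varepsilon L^{-1}\mathbf V_2=p^\mu_{2,2}-p_{2,2}+\varepsilon c\tau+\varepsilon(r^{-1/2}\xi_2)_\star,$$

$$\mathbf D_1=\varepsilon^{-1}(p^\mu_{1,1}-p_{1,1})\,\mathbf e_1+A^\mu(\Omega-\xi_2\mathbf e_2),\qquad \mathbf D_2=(\mathbf D_1)_\star .$$

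Since $(p^\mu_{1,1})_\star=p^\mu_{2,1}$ for every $\mu$, the patches (3.1) take the form stated in the theorem. The domains $\mathbf D_j$ are $T$-periodic. By Lemma 2.1 and $c,\xi=O(\varepsilon)$, the derivatives $\dot{\mathbf V}_j$ are $T$-periodic and $O(\varepsilon L)$.

By Proposition 5.1 and admissibility, the curve $(A^0)^{-1}\partial\mathbf D_1$ is parametrized by

$$Y_\circ+\beta h_1+\varepsilon\,\mathtt g(\tau)\,\mathbf e_1+O(\omega)\quad\text{in }X^1_{1/2,10},\qquad \mathtt g=O(1).$$

It is therefore an analytic polar graph. Writing its radius as $\sqrt{1+2\varepsilon\mathtt f}$, we obtain

$$\varepsilon\mathtt f=\beta\,h_1\cdot Y_\circ+\varepsilon\,\mathtt g\cos\theta+O(\omega)$$

in every $H^s(\mathbb T)$. This is the stated expansion. The profile $\mathtt f$ has zero mean because the area is $\pi$.

Finally, $\mathbf V_j(0)=0$, and the vertical velocity of the centroid of each patch is the mean of $\partial_\varrho\Psi$ over that patch. Given $(\varepsilon,\mathtt f)$, this is an ODE for $(\mathbf V_1,\mathbf V_2)$ with a locally Lipschitz right side, so it determines them. ∎
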